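\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FS}{\textnormal{FS}}
\newcommand{\FW}{\textnormal{FW}}
\newcommand{\reg}{\textnormal{reg}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ab}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cb}{\boldsymbol{c}}
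\newcommand{\Jb}{\boldsymbol{J}}
\newcommand{\vp}{\boldsymbol{\varpi}}

\title{Quantum Energy Inequalities with sharp constants:\\
short and long averages along timelike worldlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum Energy Inequalities (QEIs) limit how negative the averaged energy density of a quantum field can be. For the massless scalar and electromagnetic fields in four-dimensional Minkowski spacetime, Fewster and Lomax Ford [arXiv:2610.14927] recently found closed form QEIs along stationary worldlines and optimised them over uniformly rotating tetrads. We improve both the short-time and the long-time constants in these bounds, and prove that the new constants are sharp. First, by adapting the parametrisation of the worldline to the sampling function, we obtain a closed form QEI along every smooth timelike worldline. It applies when the sampling function is the square of a smooth nonnegative function. Its leading coefficient is $11/(270\pi^2)$ per polarisation, in place of the Fewster--Eveson value $1/(16\pi^2)$, and no smaller coefficient is possible on any worldline. Second, along stationary worldlines we diagonalise the commutator frequency by frequency. The resulting QEI is strictly stronger than every rotating tetrad bound whenever the torsion is nonzero. We construct Hadamard states showing that its long-time limit is exactly the infimum of the constant energy densities that can be sustained along the worldline.
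\end{abstract}

\section{Introduction}

The classical electromagnetic and minimally coupled scalar fields have nonnegative energy density for every observer. Quantisation destroys this property~\cite{EGJ}, but averages of the energy density along a timelike curve remain bounded below, independently of the state. Such bounds are called quantum energy inequalities (QEIs). They go back to Ford and Roman~\cite{Ford78,FR95}, and are reviewed in~\cite{Lectures,Fliss}.

Let $\rho(s)={:}T_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu{:}(\gamma(s))$ be the energy density along a worldline $\gamma$ in four-dimensional Minkowski spacetime, where $s$ is proper time. If $\gamma$ is inertial, then
\begin{equation}\label{eq:FE}
\int \dd s\,|g|^2\langle\rho\rangle_\omega\ge-\frac{N}{16\pi^2}\|g''\|^2
\end{equation}
for all Hadamard states $\omega$ and all $g\in C_0^\infty(\RR)$. Here and below, $N=1$ for the massless scalar field~\cite{FE} and $N=2$ for electromagnetism~\cite{Pfenning}. This bound is known not to be optimal~\cite{Lectures}, and sharp bounds for particular sampling functions have been studied by numerical diagonalisation~\cite{Dawson,SFF}. To our knowledge, however, the constant in~\eqref{eq:FE} has not previously been improved.

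There are QEIs along arbitrary timelike curves~\cite{F00,FP03}, but they are given by integrals of Fourier transforms of point-split distributions. They were evaluated for uniform acceleration in~\cite{FP06}. Fewster and Thompson~\cite{FT} then evaluated the scalar bound along all \emph{stationary} worldlines, those with constant curvature $\kappa$, torsion $\tau$ and hypertorsion $\upsilon$. The strongest results so far are due to Fewster and Lomax Ford~\cite{FLF}. For both fields, and for each tetrad rotating uniformly relative to the Frenet--Serret tetrad, they obtained a bound
\begin{equation}\label{eq:FLF}
\int \dd s\,|g|^2\langle\rho\rangle_\omega\ge-\frac{N}{16\pi^2}\left(\|g''\|^2+2A_{\vp}\|g'\|^2+B_{\vp}\|g\|^2\right),
\end{equation}
with explicit constants depending on the angular velocity parameter $\vp$. The Fermi--Walker tetrad gives
\begin{equation}\label{eq:ABFW}
A^\FW=\kappa^2,\qquad B^\FW=\tfrac{1}{90}\left(33\kappa^4+32\kappa^2\tau^2\right)
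\end{equation}
for both fields, and minimises both constants for electromagnetism. For the scalar field, minimising $B_{\vp}$ replaces the coefficient $32$ by a number between $26$ and $32$. The constant $B_{\vp}$ controls long averages. Both~\cite{FT} and~\cite{FLF} ask whether their long-time bounds are approached by any states when $\tau>0$.

We improve on~\eqref{eq:FLF} in two ways. First, we prove in Theorem~\ref{thm:general} that, along \emph{any} smooth timelike worldline and for every nonnegative test function $g$,
\begin{equation}\label{eq:main1}
\int \dd s\,g^2\langle\rho\rangle_\omega\ge-\frac{N}{16\pi^2}\int\dd s\left(\frac{88}{135}\,g''^2+\frac{44}{27}\,\kappa^2g'^2+\frac{33\kappa^4+32\|\dot{\ab}\|^2-44(\kappa^2)''}{90}\,g^2\right).
\end{equation}
Here $\ab(s)\in\RR^3$ is the acceleration in a Fermi--Walker tetrad and $\kappa=\|\ab\|$; on a stationary worldline $\|\dot\ab\|=\kappa\tau$. For such $g$, the same theorem reduces the first two terms in each of the bounds~\eqref{eq:FLF} by factors of $88/135$ and $22/27$. In the inertial case it reads
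\begin{equation}\label{eq:inertial}
\int \dd s\,g^2\langle\rho\rangle_\omega\ge-\frac{11N}{270\pi^2}\|g''\|^2\qquad(g\ge0).
\end{equation}
We show in Theorem~\ref{thm:sharp} that the coefficient $88/135$ cannot be lowered on any worldline, whatever the lower order coefficients. For electromagnetism along a uniformly accelerated worldline, none of the three coefficients in~\eqref{eq:main1} can be lowered.

Second, we determine the optimal long-time constant on every stationary worldline. It is
\begin{equation}\label{eq:Bstar}
B_*=B^\FS-\frac43\int_0^{2\nu}\dd\alpha\,\Tr M(\alpha)_-,\qquad \nu=\sqrt{\tau^2+\upsilon^2},
\end{equation}
where $B^\FS$ is the Frenet--Serret value~\eqref{eq:ABFS}, $M(\alpha)$ is the explicit cubic matrix polynomial of Lemma~\ref{lem:M}, and $M_-$ is its negative part. Theorem~\ref{thm:stationary} gives a QEI, valid for all complex $g$, with long-time limit $-NB_*/(16\pi^2)$. It also provides Hadamard states whose energy density is constant along the worldline and arbitrarily close to that value. If $\tau>0$, this QEI is strictly stronger than~\eqref{eq:FLF} for every $\vp$ and every $g\neq0$. The question raised in~\cite{FT,FLF} therefore has a negative answer on all such worldlines. The gain can be large. Writing
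\begin{equation}\label{eq:beta}
B_*=\tfrac1{90}\left(33\kappa^4+\beta_*\kappa^2\tau^2\right),
\end{equation}
we find that $\beta_*\to122-160\ln2\approx11.1$ for the scalar field as $\tau/\kappa\to0$ with $\upsilon=0$, where~\cite{FLF} has $26$. For electromagnetism, $\beta_*\to40\pi/(3\sqrt3)-8\approx16.2$ as $\kappa\to0$, where~\cite{FLF} has $32$.

Our methods draw on several earlier ideas. The basic positivity argument is that of~\cite{F00}. Adapting a coordinate to the sampling function is the device behind Flanagan's optimal bound in two dimensions~\cite{Flanagan}, which was extended to conformal field theories in~\cite{FH}. In four dimensions it does not diagonalise the averaged energy density, but it turns out to yield the best constant nonetheless. That the bound can be read off from a short-distance expansion was observed in the stationary case in~\cite{FT}. Our states are obtained from the vacuum by a quasifree completely positive map, in the sense of~\cite{DVV}. Earlier examples in which oscillating observers accumulate negative energy at a constant rate were given in~\cite{FR13}.

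The paper is organised as follows. Section~\ref{sec:general} treats arbitrary worldlines and proves~\eqref{eq:main1}. Section~\ref{sec:stationary} describes the commutator along stationary worldlines and states our result on the existence of states. Section~\ref{sec:optimal} derives the stationary QEI, compares it with~\eqref{eq:FLF}, and proves the sharpness statements. Examples are given in Section~\ref{sec:examples}, and we conclude in Section~\ref{sec:conclusion}. Two appendices contain the proofs of the lemmas and the construction of the states.

\paragraph{Units and conventions}
We set $\hbar=c=\varepsilon_0=1$ and $\eta=\diag(1,-1,-1,-1)$. Fourier transforms are $\widehat u(\alpha)=\int\dd s\,\ee^{\ii\alpha s}u(s)$, and norms and inner products of functions are those of $L^2$, antilinear in the first slot. Operators are identified with their kernels, and a bar denotes entrywise complex conjugation. A hermitian matrix is decomposed as $X=X_+-X_-$, with $X_\pm\ge0$ and $X_+X_-=0$. A state on a causally convex open region is Hadamard if its two-point function for $\phi$, or for $F_{\mu\nu}$, differs from that of the Minkowski vacuum by a smooth function. Our lower bounds hold for Hadamard states on any such region containing the worldline.

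\section{QEIs along arbitrary worldlines}\label{sec:general}

\subsection{The scalar and electromagnetic fields on a worldline}

Let $\gamma$ be a smooth future-directed timelike curve, defined on an open interval $I$ of proper time, and let $e_a(s)$ be a smooth tetrad with $e_0=\dot\gamma$. We write $\Phi_j(s)$ for the four components $e_a^\mu\nabla_\mu\phi$, or for the six components $e_a^\mu e_b^\nu F_{\mu\nu}$ with $a<b$, at $\gamma(s)$. In both cases $\rho=\frac12\sum_j{:}\Phi_j^2{:}$. Put
\[
W^\omega_{jk}(s,s')=\langle\Phi_j(s)\Phi_k(s')\rangle_\omega,\qquad T^\omega=\tfrac12\Tr W^\omega,
\]
and omit the superscript for the vacuum. We use the following standard facts~\cite{F00,FP03}. For any Hadamard state, $W^\omega$ is a distribution of positive type, and its wavefront set contains only positive frequencies in $s$. The difference $W^\omega-W$ is a smooth, real, symmetric kernel, and $\langle\rho(s)\rangle_\omega=(T^\omega-T)(s,s)$. In particular, the commutator $P=W^\omega-\overline{W^\omega}$ is independent of the state.

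Set $\epsilon=s-s'$, $\bar s=(s+s')/2$, $X=\gamma(s)-\gamma(s')$ and $\sigma=X\cdot X$. The vector $X/\epsilon$ is an average of $\dot\gamma$. It is therefore smooth and timelike, and $\sigma\ge\epsilon^2$. Let $n$ be its normalisation, and define
\begin{equation}\label{eq:CZ}
C_{ab}=e_a(s)\cdot e_b(s'),\qquad Z_{ab}=2\,(n\cdot e_a(s))(n\cdot e_b(s'))-C_{ab}.
\end{equation}
Both are Lorentz matrices, because $v\mapsto2(n\cdot v)n-v$ is a Lorentz transformation, and $Z$ is the identity at $\epsilon=0$.

The vacuum two-point function of $\phi$ is $-1/(4\pi^2\sigma)$. Differentiating once in each argument gives $(4n_\mu n_\nu-\eta_{\mu\nu})/(2\pi^2\sigma^2)$. The Feynman gauge two-point function of the electromagnetic potential is $-\eta_{\mu\nu}$ times that of $\phi$. Hence, for $s\ne s'$,
\begin{equation}\label{eq:W}
W=\frac{2Z+C}{2\pi^2\sigma^2}\quad\text{(scalar)},\qquad W=\frac{\Lambda^2Z}{\pi^2\sigma^2}\quad\text{(electromagnetic)},
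\end{equation}
where $(\Lambda^2Z)_{ab,cd}=Z_{ac}Z_{bd}-Z_{ad}Z_{bc}$.

Thus $\epsilon^4W$ extends smoothly to the diagonal. As a distribution, $W$ is this smooth function times $(\epsilon-\ii0^+)^{-4}$. Indeed, the difference between the two is supported on the diagonal and has one-sided wavefront set. After smearing in $\bar s$, its Fourier transform in $\epsilon$ is a polynomial that decays in one direction, and so vanishes. Since $\epsilon^4T$ is symmetric, there are smooth functions $A$ and $B$, depending on the tetrad, such that
\begin{equation}\label{eq:T}
T(s,s')=\frac{3N}{2\pi^2(\epsilon-\ii0^+)^4}\left(1-\frac{A(\bar s)}{6}\epsilon^2+\frac{B(\bar s)}{24}\epsilon^4+\Oc(\epsilon^6)\right).
\end{equation}
For a uniformly rotating tetrad on a stationary worldline, this is the definition of the constants $A_{\vp}$ and $B_{\vp}$ in~\cite{FLF}.

\subsection{Computing the point-split energy densities}

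A Fermi--Walker tetrad obeys $\dot e_a=K(\ab)_a{}^be_b$, where
\[
K(\ab)=\begin{pmatrix}0&\ab^T\\ \ab&0\end{pmatrix}.
\]
We write $\bb=\dot\ab$ and $\cb=\ddot\ab$. The next result is proved in Appendix~\ref{appx:expansion}.

\begin{lemma}\label{lem:expansion}
In a Fermi--Walker tetrad, with all coefficients evaluated at $\bar s$,
\begin{align}
C&=\exp\left(K\!\left(\epsilon\ab+\tfrac{1}{24}\epsilon^3\cb\right)-\tfrac1{12}\epsilon^3[K(\ab),K(\bb)]+\Oc(\epsilon^5)\right)\eta,\label{eq:Cexp}\\
Z&=\exp\left(\tfrac16\epsilon^2K(\bb)+\Oc(\epsilon^4)\right),\label{eq:Zexp}\\
\frac{\epsilon^4}{\sigma^2}&=1-\frac{\kappa^2}{6}\epsilon^2+\left(\frac{11\kappa^4}{720}+\frac{\|\bb\|^2}{180}-\frac{(\kappa^2)''}{240}\right)\epsilon^4+\Oc(\epsilon^6).\label{eq:sigmaexp}
\end{align}
Consequently, for both fields,
\begin{equation}\label{eq:ABgeneral}
A=\kappa^2,\qquad B=\tfrac{11}{30}\kappa^4+\tfrac{16}{45}\|\bb\|^2-\tfrac1{10}(\kappa^2)''.
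\end{equation}
\end{lemma}

On stationary worldlines this agrees with~\eqref{eq:ABFW}.

\subsection{QEIs for arbitrary parametrisations}

The argument of~\cite{F00} separates positive and negative frequencies with respect to proper time. Any other parameter may be used instead, and the resulting bound can be computed exactly.

\begin{proposition}\label{prop:param}
Let $\psi\in C^\infty(I)$ be strictly positive and put $U=\psi''/\psi$. For any tetrad, any real $g\in C_0^\infty(I)$ and any Hadamard state $\omega$,
\begin{equation}\label{eq:param}
\int\dd s\,g^2\langle\rho\rangle_\omega\ge-\frac{N}{16\pi^2}\int\dd s\left(g''^2+2Ag'^2+\left(B-\tfrac12A''\right)g^2+E_U\right),
\end{equation}
where
\begin{equation}\label{eq:EU}
E_U=-\tfrac65U\left(gg''-\tfrac23g'^2\right)+\tfrac7{15}U^2g^2+\tfrac23AUg^2.
\end{equation}
\end{proposition}

\begin{proof}
Define a parameter $x$ by $\dd x/\dd s=\psi^{-2}$, and put $f_\alpha=g\psi^{-1}\ee^{\ii\alpha x}$. By Fourier inversion in $x$, the symmetry of $T^\omega-T$, and the positivity of $T^\omega$,
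\begin{equation}\label{eq:basic}
\int\dd s\,g^2\langle\rho\rangle_\omega=\int_0^\infty\frac{\dd\alpha}{\pi}\langle f_\alpha,(T^\omega-T)f_\alpha\rangle\ge-\int_0^\infty\frac{\dd\alpha}{\pi}\langle f_\alpha,Tf_\alpha\rangle=:-Q.
\end{equation}
In the variables $x=x(s)$ and $y=x(s')$, the kernel $(g\psi)(s)T(s,s')(g\psi)(s')$ equals $\Fc(x,y)(x-y-\ii0^+)^{-4}$, where $\Fc$ is smooth, real, symmetric and compactly supported. Therefore
\[
\langle f_\alpha,Tf_\alpha\rangle=\int\dd t\,\frac{\ee^{-\ii\alpha t}\varphi(t)}{(t-\ii0^+)^4},\qquad \varphi(t)=\int\dd y\,\Fc(y+t,y),
\]
and $\varphi\in C_0^\infty(\RR)$ is even. Write $\varphi(t)=\varphi_0+\varphi_2t^2+t^4r(t)$, with $r$ smooth. The first two terms contribute nothing for $\alpha>0$. The function $r$ is even, and is integrable together with all its derivatives. Fourier inversion then gives
\[
Q=r(0)=\int\dd y\,\Res_{x=y}\frac{\Fc(x,y)}{(x-y)^5}\,\dd x,
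\]
where the residue is that of the formal Laurent expansion. Residues of one-forms are invariant under smooth changes of variable, so
\begin{equation}\label{eq:residue}
Q=\int\dd s'\,\Res_{s=s'}\frac{g(s)g(s')T(s,s')}{\ell(s,s')}\,\dd s,\qquad \ell(s,s')=\psi(s)\psi(s')\bigl(x(s)-x(s')\bigr).
\end{equation}

Both $\psi$ and $\psi x$ solve $u''=Uu$. Hence $\partial_s^2\ell=U(s)\ell$, with $\ell=0$ and $\partial_s\ell=1$ on the diagonal. Iterating $\ell(s,s')=\epsilon+\int_{s'}^s\dd t\,(s-t)U(t)\ell(t,s')$ and expanding about $\bar s$, we find
\[
\ell=\epsilon+\frac U6\epsilon^3+\left(\frac{U^2}{120}+\frac{U''}{240}\right)\epsilon^5+\Oc(\epsilon^7),\qquad
\frac\epsilon\ell=1-\frac U6\epsilon^2+\left(\frac{7U^2}{360}-\frac{U''}{240}\right)\epsilon^4+\Oc(\epsilon^6).
\]
Similarly, $g(s)g(s')=g^2+\frac14(gg''-g'^2)\epsilon^2+g_4\epsilon^4+\Oc(\epsilon^6)$, where $\int\dd\bar s\,g_4=\|g''\|^2/24$. By~\eqref{eq:residue}, $Q$ is the integral of the coefficient of $\epsilon^4$ in the product of $g(s)g(s')$, $\epsilon^4T$ and $\epsilon/\ell$. We may shift the integration variable from $s'$ to $\bar s$, and then~\eqref{eq:T} gives
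\[
Q=\frac{N}{16\pi^2}\int\dd s\left(g''^2+(A+U)(g'^2-gg'')+\left(B+\tfrac23AU+\tfrac7{15}U^2-\tfrac1{10}U''\right)g^2\right).
\]
The result follows on using $\int U''g^2=2\int U(gg''+g'^2)$ and
\begin{equation}\label{eq:parts}
\int\dd s\,Agg''=\int\dd s\left(\tfrac12A''g^2-Ag'^2\right).\qedhere
\end{equation}
\end{proof}

The choice $\psi=1$ already extends~\eqref{eq:FLF} to arbitrary worldlines and tetrads, with no sign condition on $g$.

\subsection{Adapting the parameter to the sampling function}

On the diagonal, the function $\Fc$ above is proportional to $g^2\psi^{-6}$. The analogue of Flanagan's choice~\cite{Flanagan} is to make this constant, by taking $\psi=g^{1/3}$.

\begin{theorem}\label{thm:general}
For any smooth timelike worldline, any tetrad, any nonnegative $g\in C_0^\infty(I)$ and any Hadamard state $\omega$,
\begin{equation}\label{eq:general}
\int\dd s\,g^2\langle\rho\rangle_\omega\ge-\frac{N}{16\pi^2}\int\dd s\left(\frac{88}{135}g''^2+\frac{44}{27}Ag'^2+\left(B-\frac7{18}A''\right)g^2\right).
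\end{equation}
In particular,~\eqref{eq:main1} holds.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:param} with $\psi=(g+\delta)^{1/3}$ and $\delta>0$, so that
\[
U=\frac{g''}{3(g+\delta)}-\frac{2g'^2}{9(g+\delta)^2}.
\]
Since $0\le g(s+t)\le g(s)+tg'(s)+\frac12t^2\sup|g''|$ for all $t$, we have Glaeser's inequality~\cite{Glaeser}
\begin{equation}\label{eq:Glaeser}
g'^2\le2g\sup|g''|.
\end{equation}
Hence $gU$ and $g'^2U$ are bounded uniformly in $\delta$, and $E_U$ vanishes wherever $g$ does. On the set where $g>0$, put $\xi=g''-\frac23g'^2/g$, so that $gU\to\xi/3$ as $\delta\to0$. By dominated convergence,
\[
\int\dd s\,E_U\longrightarrow\int_{g>0}\dd s\left(\left(-\frac25+\frac7{135}\right)\xi^2+\frac29Ag\xi\right).
\]
Now
\[
\xi^2=g''^2-\frac49\left(\frac{g'^3}{g}\right)',
\]
and~\eqref{eq:Glaeser} shows that $g'^3/g$ tends to zero at the endpoints of each component of $\{g>0\}$. Also $g''=0$ almost everywhere on $\{g=0\}$. Therefore $\int_{g>0}\xi^2=\|g''\|^2$. Using~\eqref{eq:parts} for the remaining term, the limit equals
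\[
\int\dd s\left(-\frac{47}{135}g''^2-\frac{10}{27}Ag'^2+\frac19A''g^2\right).
\]
Inserting this in~\eqref{eq:param} gives~\eqref{eq:general}, and~\eqref{eq:ABgeneral} then gives~\eqref{eq:main1}.
\end{proof}

We note two consequences for inertial worldlines. First,~\eqref{eq:inertial} also holds for the scalar field of any mass $m$. In that case $\widehat T(\alpha)=\alpha^2\sqrt{\alpha^2-m^2}/(2\pi)$ for $\alpha>m$, and vanishes otherwise. This never exceeds its massless value, and so neither does $Q$ in~\eqref{eq:basic}. Second,~\eqref{eq:FE} implies that the energy density cannot stay below approximately $-3.17N/L^4$ throughout an interval of length $L$~\cite{Lectures}. The optimal $g$ in that argument is the lowest mode of a clamped beam. It is nonnegative, and is an $H^2$-limit of nonnegative test functions, obtained by shrinking and mollifying it. Thus~\eqref{eq:inertial} reduces the constant $3.17$ to $2.07$.

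\section{Stationary worldlines}\label{sec:stationary}

\subsection{Frenet--Serret and rotating tetrads}

Let $\Jb$ denote the hermitian rotation generators, defined on three-vectors by $(\vp\cdot\Jb)\boldsymbol v=\ii\,\vp\times\boldsymbol v$. We use the same symbol for their action $0\oplus\Jb$ on tetrad indices, and for their action $\Jb\oplus\Jb$ on the electric and magnetic fields. A stationary worldline carries a Frenet--Serret tetrad obeying
\[
\dot e_a^\FS=\left[K(\ab)+\ii\,\vp^\FW\!\cdot\Jb\right]_a{}^b\,e_b^\FS,\qquad \ab=(\kappa,0,0),\qquad \vp^\FW=(\upsilon,0,\tau),
\]
where $\kappa,\tau\ge0$ and $\upsilon$ are constants, and $\kappa=0\Rightarrow\tau=0\Rightarrow\upsilon=0$. The tetrad used in~\eqref{eq:FLF} is $\ee^{-\ii s\vp\cdot\Jb}e^\FS$, and is Fermi--Walker transported when $\vp=\vp^\FW$. The vectors $\bb$ and $\cb$ have Frenet--Serret components $\bb=\vp^\FW\times\ab=(0,\kappa\tau,0)$ and $\cb=\vp^\FW\times\bb$. With $\nu=\|\vp^\FW\|$, the constants for the Frenet--Serret tetrad are~\cite{FLF}
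\begin{equation}\label{eq:ABFS}
A^\FS=\kappa^2+N\nu^2,\qquad B^\FS=B^\FW+\frac N3\left(\nu^4+2\kappa^2\nu^2\right)+\frac{2-N}{3}\kappa^2\tau^2.
\end{equation}

\subsection{Spectral densities and the commutator}

We will also need translational invariance in parameters other than proper time, and so make the following definition.

\begin{definition}
A \emph{stationary system} consists of an open segment of a worldline with a tetrad, an increasing parameter $x$ on it with range $\RR$, and a smooth weight $w>0$, such that the vacuum two-point matrix of the fields $w\Phi_j$ has the form $W(x-y)$, with $W(\epsilon)=\Oc(\epsilon^{-2})$ as $|\epsilon|\to\infty$.
\end{definition}

For such a system, $W$ is the sum of a compactly supported distribution and an integrable function. Its transform $\widehat W(\alpha)$ is therefore a continuous, polynomially bounded, nonnegative matrix. We write $P(\alpha)$ for the transform of the commutator, so that
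\begin{equation}\label{eq:P}
P(\alpha)=\widehat W(\alpha)-\overline{\widehat W(-\alpha)}=2\pi\ii\Res_{\epsilon=0}\ee^{\ii\alpha\epsilon}W(\epsilon).
\end{equation}
This is a hermitian cubic polynomial with $P(-\alpha)=-\overline{P(\alpha)}$. Its leading coefficient is positive definite, by~\eqref{eq:W}.

Let $T_\reg$ be $\frac12\Tr W$ with its two pole terms removed. It is smooth, even and integrable, and its transform is $\frac12\Tr\widehat W(-|\alpha|)\ge0$. Hence this transform is integrable and $T_\reg(0)=\frac1{2\pi}\int_0^\infty\dd\alpha\,\Tr\widehat W(-\alpha)$. By~\eqref{eq:P}, the function $\Tr(P_+-\widehat W)$ is even. We may therefore define
\begin{equation}\label{eq:rhostar}
\rho_*=\frac1{4\pi}\int_{-\infty}^\infty\dd\alpha\,\Tr\left(P(\alpha)_+-\widehat W(\alpha)\right)=-T_\reg(0)+\frac1{2\pi}\int_0^\infty\dd\alpha\,\Tr P(\alpha)_-.
\end{equation}

The following lemma is proved in Appendix~\ref{appx:M}. We put $p(\alpha)=\alpha^3+\kappa^2\alpha$.

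\begin{lemma}\label{lem:M}
(a) A stationary worldline, with its Frenet--Serret tetrad, $x=s$ and $w=1$, is a stationary system.

(b) Its commutator is $P(\alpha)=NM(\alpha)/(6\pi)$. For the scalar field,
\begin{equation}\label{eq:Mscalar}
M(\alpha)=3\alpha\,vv^\dagger+vb^\dagger+bv^\dagger+\left(0\oplus p(\alpha+\vp^\FW\!\cdot\Jb)\right),\qquad v=\begin{pmatrix}\alpha\\-\ii\ab\end{pmatrix},\quad b=\begin{pmatrix}0\\ \bb\end{pmatrix}.
\end{equation}
For electromagnetism, after a constant unitary change of basis, $M=M_1\oplus M_1$ with
\begin{equation}\label{eq:Mem}
M_1(\alpha)=\begin{pmatrix}
p(\alpha+\nu)&\frac{\kappa\tau}{\sqrt2}\left(\alpha+\frac\nu2\right)&0\\[2pt]
\frac{\kappa\tau}{\sqrt2}\left(\alpha+\frac\nu2\right)&p(\alpha)&\frac{\kappa\tau}{\sqrt2}\left(\alpha-\frac\nu2\right)\\[2pt]
0&\frac{\kappa\tau}{\sqrt2}\left(\alpha-\frac\nu2\right)&p(\alpha-\nu)
\end{pmatrix},
\end{equation}
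and $\vp^\FW\!\cdot\Jb=\diag(\nu,0,-\nu)$ in each block.

(c) In both cases, $M(\alpha)\ge0$ for $\alpha>2\nu$.
\end{lemma}

Since $T_\reg(0)=NB^\FS/(16\pi^2)$ by~\eqref{eq:T}, comparison of~\eqref{eq:rhostar} with~\eqref{eq:Bstar} gives
\begin{equation}\label{eq:rhoB}
\rho_*=-\frac{NB_*}{16\pi^2}.
\end{equation}

\subsection{States with constant energy density}

Formally, $\rho_*$ is the energy density of a state with spectral density $P_+$ on the worldline. The next result shows that it can be approached by Hadamard states of the full field theory. The proof is in Appendix~\ref{appx:states}.

\begin{proposition}\label{prop:states}
For any stationary system and any $\delta>0$, there is a constant $\rho_\delta$ with $|\rho_\delta-\rho_*|<\delta$ such that the following hold.

(a) For each $L>0$, there is a quasifree Hadamard state on Minkowski spacetime with $w^2\langle\rho\rangle=\rho_\delta$ for $|x|<L$.

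(b) For the systems of Lemma~\ref{lem:M}, there is a quasifree Hadamard state on the causal hull of $\gamma$ with $\langle\rho\rangle=\rho_\delta$ along the whole worldline.
\end{proposition}

Here the causal hull is the union of the open double cones with both tips on $\gamma$. For circular motion it is all of Minkowski spacetime.

\section{Optimal constants}\label{sec:optimal}

\subsection{QEIs along stationary worldlines}

Let $\Pi_*(\alpha)$ be the projection onto the negative eigenspaces of $M(\alpha)$, and define
\[
M_g(\alpha)=\|g\|^2M(\alpha)+\tfrac12\|g'\|^2M''(\alpha),\qquad A_*=A^\FS+\frac13\int_0^{2\nu}\dd\alpha\,\Tr\left(\Pi_*(\alpha)M''(\alpha)\right).
\]
We also abbreviate $Q^\FS[g]=\|g''\|^2+2A^\FS\|g'\|^2+B^\FS\|g\|^2$.

\begin{theorem}\label{thm:stationary}
Let $\gamma$ be a stationary worldline.

(a) For every complex $g\in C_0^\infty(\RR)$ and every Hadamard state $\omega$,
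\begin{align}
\int\dd s\,|g|^2\langle\rho\rangle_\omega&\ge-\frac N{16\pi^2}\left(Q^\FS[g]-\frac43\int_0^\infty\dd\alpha\,\Tr M_g(\alpha)_-\right)\label{eq:main2}\\
&\ge-\frac N{16\pi^2}\left(\|g''\|^2+2A_*\|g'\|^2+B_*\|g\|^2\right).\label{eq:main2b}
\end{align}

(b) The constant $B_*$ is optimal. If $\|g\|=1$ and $g_\lambda(s)=\lambda^{-1/2}g(s/\lambda)$, then
\[
\lim_{\lambda\to\infty}\ \inf_\omega\int\dd s\,|g_\lambda|^2\langle\rho\rangle_\omega=-\frac{NB_*}{16\pi^2},
\]
where $\omega$ ranges over Hadamard states on Minkowski spacetime. The same number is the infimum of the constant energy densities along $\gamma$ of Hadamard states on its causal hull.
\end{theorem}

\begin{proof}
For a hermitian matrix $X$ and an orthogonal projection $\Pi$,
\begin{equation}\label{eq:trace}
\Tr X_-+\Tr(\Pi X)=\Tr(\Pi X_+)+\Tr((1-\Pi)X_-)\ge0.
\end{equation}
Equality holds for the negative spectral projection of $X$, and can hold only if $\Pi X=-X_-=X\Pi$. It follows that $X\mapsto\Tr X_-$ is subadditive.

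Suppose first that $g$ is real, and use the Frenet--Serret tetrad. For a matrix kernel $Y$, put
\[
Y_g(\alpha)=\int\dd s\,\dd s'\,\ee^{\ii\alpha(s-s')}g(s)g(s')Y(s,s').
\]
As in~\eqref{eq:basic}, now with $\psi=1$,
\begin{equation}\label{eq:identity}
\int\dd s\,g^2\langle\rho\rangle_\omega=\frac1{2\pi}\int_0^\infty\dd\alpha\,\Tr W^\omega_g(-\alpha)-\frac N{16\pi^2}Q^\FS[g].
\end{equation}
The usual QEI discards the first term. However, the matrix $Y=\overline{W_g^\omega(-\alpha)}$ satisfies two positivity conditions,
\[
Y\ge0,\qquad Y+P_g(\alpha)=W_g^\omega(\alpha)\ge0.
\]
If $\Pi$ is the negative spectral projection of $P_g(\alpha)$, they give $\Tr Y\ge\Tr(\Pi Y)\ge\Tr P_g(\alpha)_-$. Moreover, $|\widehat g|^2$ is even and $P$ is cubic, so
\[
P_g(\alpha)=\int\frac{\dd u}{2\pi}|\widehat g(u)|^2P(\alpha-u)=\frac{N}{6\pi}M_g(\alpha).
\]
Substituting in~\eqref{eq:identity} proves~\eqref{eq:main2} for real $g$. For complex $g$, add the inequalities for the real and imaginary parts and use subadditivity. Then~\eqref{eq:main2b} follows from~\eqref{eq:trace} with $X=M_g(\alpha)$ and $\Pi=\Pi_*(\alpha)$.

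In part (b), the lower bounds follow by applying~\eqref{eq:main2b} to $g_\lambda$ and letting $\lambda\to\infty$. The upper bounds follow from Proposition~\ref{prop:states} and~\eqref{eq:rhoB}, with $L$ chosen in part (a) of the proposition so that $(-L,L)$ contains the support of $g_\lambda$.
\end{proof}

\subsection{Comparison with rotating frames}

\begin{proposition}\label{prop:compare}
The bound~\eqref{eq:main2} is at least as strong as~\eqref{eq:FLF} for every $\vp$ and every $g$. If $\tau>0$, it is strictly stronger for every $\vp$ and every $g\ne0$, and $B_*<B_{\vp}$ for every $\vp$.
\end{proposition}

\begin{proof}
The first statement is clear for $\vp=0$, so let $\mu=\|\vp\|>0$. The matrix $\vp\cdot\Jb$ is imaginary, with eigenvalues $0$ and $\pm\mu$. If $\Pi$ is its spectral projection for $-\mu$, then $\overline\Pi$ is the one for $+\mu$. For real $g$, passing to the rotating tetrad replaces $\Tr W_g(-\alpha)$ by
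\[
\Tr\left(\Pi\,W_g(\mu-\alpha)+\overline\Pi\,W_g(-\mu-\alpha)+(1-\Pi-\overline\Pi)W_g(-\alpha)\right).
\]
Its integral over $\alpha>0$ therefore changes by $\int_0^\mu\dd\alpha\,\Tr(\Pi P_g(\alpha))$. Consequently,
\begin{equation}\label{eq:rotating}
\|g''\|^2+2A_{\vp}\|g'\|^2+B_{\vp}\|g\|^2=Q^\FS[g]+\frac43\int_0^\mu\dd\alpha\,\Tr(\Pi M_g(\alpha)).
\end{equation}
This extends to complex $g$ by addition, and the first statement follows from~\eqref{eq:trace}. The two bounds can agree only if $\Pi$ commutes with $M_g(\alpha)$ for all $\alpha\in(0,\mu)$.

Now let $\tau>0$. By~\eqref{eq:ABFS}, $\vp=0$ gives a strictly weaker bound than $\vp^\FW$, so we may still assume $\mu>0$. For the scalar field, $\Pi$ projects onto a vector $(0,\boldsymbol z)$ with $\boldsymbol z^T\boldsymbol z=0$. If it commuted with $M_g(\alpha)$, the top row of~\eqref{eq:Mscalar} would give
\[
3\ii\left(\alpha^2\|g\|^2+\|g'\|^2\right)\ab^T\boldsymbol z+\alpha\|g\|^2\,\bb^T\boldsymbol z=0\qquad(0<\alpha<\mu).
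\]
Then $z_1=z_2=0$, and hence $\boldsymbol z=0$, a contradiction. For electromagnetism it suffices to consider $\vp^\FW$, which minimises both $A_{\vp}$ and $B_{\vp}$~\cite{FLF}. Then $\Pi$ projects onto the third basis vector in each block~\eqref{eq:Mem}, and does not commute with $M_g(\alpha)$ unless $\alpha=\nu/2$. The same arguments, with $M$ in place of $M_g$, show that $B_*<B_{\vp}$.
\end{proof}

Equation~\eqref{eq:rotating} also provides a check on Lemma~\ref{lem:M}. For $\vp=\vp^\FW$, one finds that $\Tr(\Pi M)$ equals $2p(\alpha-\nu)$ for electromagnetism, and $p(\alpha-\nu)+\kappa^2\tau^2(3\alpha-2\nu)/(2\nu^2)$ for the scalar field. Integrating over $(0,\nu)$ reproduces the differences between~\eqref{eq:ABFW} and~\eqref{eq:ABFS}.

\subsection{Sharpness of the short-time constant}

\begin{theorem}\label{thm:sharp}
(a) Fix either field and any smooth timelike worldline. Suppose that a constant $c_0$ and continuous functions $V_0$, $V_1$ satisfy
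\begin{equation}\label{eq:trial}
\int\dd s\,g^2\langle\rho\rangle_\omega\ge-\frac N{16\pi^2}\int\dd s\left(c_0\,g''^2+V_1g'^2+V_0g^2\right)
\end{equation}
for all nonnegative $g\in C_0^\infty(I)$ and all Hadamard states on Minkowski spacetime. Then $c_0\ge88/135$.

(b) For electromagnetism along a uniformly accelerated worldline,~\eqref{eq:main1} becomes false if any one of its three coefficients is decreased.
\end{theorem}

\begin{proof}
(a) Consider first an inertial worldline, with $V_0=V_1=0$. Here $W=W_0(\epsilon-\ii0^+)^{-4}$, where $W_0$ is a constant positive matrix with $\frac12\Tr W_0=3N/(2\pi^2)$. On the half-line $s>0$, take $x=\ln s$ and $w=s^2$. This is a stationary system, and as a function of $t=x-y$ its two-point matrix is
\begin{equation}\label{eq:Milne}
\frac{W_0}{(2\sinh(t/2))^4}=W_0\left(\frac1{t^4}-\frac1{6t^2}+\frac{11}{720}+\Oc(t^2)\right).
\end{equation}
Its commutator $P(\alpha)=\frac\pi3(\alpha^3+\alpha)W_0$ is positive for $\alpha>0$, so $\rho_*=-11N/(480\pi^2)$ by~\eqref{eq:rhostar}.

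Let $g(s)=s^{3/2}h(\ln s)$, where $h\in C_0^\infty(\RR)$ is nonnegative. Proposition~\ref{prop:states}(a) gives
\begin{equation}\label{eq:upper}
\inf_\omega\int\dd s\,g^2\langle\rho\rangle_\omega\le-\frac{11N}{480\pi^2}\|h\|^2=-\frac{11N}{270\pi^2}\cdot\frac9{16}\|h\|^2,
\end{equation}
while a change of variable gives
\begin{equation}\label{eq:Rellich}
\|g''\|^2=\Rc[h]:=\|h''\|^2+\tfrac52\|h'\|^2+\tfrac9{16}\|h\|^2.
\end{equation}
Take $h(x)=h_0(x/L)$, with $h_0(0)=1$. Then $\|h\|^2$ is proportional to $L$, and $\Rc[h]=\frac9{16}\|h\|^2+\Oc(L^{-1})$. So if $c_0<88/135$, some $g$ and $\omega$ violate the inertial inequality.

Now take a general worldline, with $\gamma(0)$ at the origin, and choose such $g$ and $\omega$ for its tangent line at that point. Dilations preserve both theories and their vacua. Hence there are Hadamard states $\omega_\lambda$ whose stress-energy tensor at a point $z$ is $\lambda^{-4}$ times that of $\omega$ at $z/\lambda$. Insert $\omega_\lambda$ and the test function $\lambda^{3/2}g(s/\lambda)$ in~\eqref{eq:trial}. As $\lambda\to0$, the two sides converge to the two sides of the inertial inequality with $V_0=V_1=0$. Thus~\eqref{eq:trial} fails for small $\lambda$.

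(b) Choose units with $\kappa=1$. The right-hand side of~\eqref{eq:main1} is then $-11N\Rc[g]/(270\pi^2)$. On this worldline $n=\dot\gamma(\bar s)$, and~\eqref{eq:CZ} shows that $Z$ is the identity. Since $\sigma=4\sinh^2(\epsilon/2)$, the electromagnetic two-point matrix is~\eqref{eq:Milne} with $t=\epsilon$.

On the interval $0<s<\ln2$, define $x$ by $\ee^x=(\ee^s-1)/(2-\ee^s)$, and put $q=\dd s/\dd x$. Because $\ee^x$ is a M\"obius function of $\ee^s$,
\[
\sinh^2\frac{s-s'}2=q(s)q(s')\sinh^2\frac{x-y}2.
\]
So the weight $w=q^2$ again gives a stationary system with two-point matrix~\eqref{eq:Milne}, and~\eqref{eq:upper} holds for $g=q^{3/2}h(x)$. By Bol's identity~\cite{Bol}, $\int\dd t\,G''(t)^2$ is invariant under M\"obius transformations of $t$ when $G$ transforms as a density of weight $-3/2$. Together with~\eqref{eq:Rellich}, this shows that $\Rc[g]=\Rc[h]$.

With $h=h_0(x/L)$ as before, the infimum of the left-hand side of~\eqref{eq:main1} therefore exceeds the right-hand side by at most $\Oc(L^{-1})$. Meanwhile $g\to q^{3/2}$ pointwise on $(0,\ln2)$. By Fatou's lemma and Poincar\'e's inequality, $\|g\|$, $\|g'\|$ and $\|g''\|$ all stay bounded away from zero, which proves the claim.
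\end{proof}

The constant $11/(270\pi^2)$ is thus the ratio of the Fulling--Rindler coefficient $11/(480\pi^2)$ to the constant $9/16$ in Rellich's inequality on the half-line.

\section{Examples}\label{sec:examples}

We now assume that $\tau>0$, and examine the coefficient $\beta_*$ defined in~\eqref{eq:beta}.

\subsection{Electromagnetic field}

By~\eqref{eq:Bstar} and~\eqref{eq:ABFS},
\begin{equation}\label{eq:gain}
B^\FW-B_*=\frac83\int_0^{2\nu}\dd\alpha\left(\Tr M_1(\alpha)_--p(\alpha-\nu)_-\right),
\end{equation}
and the integrand is nonnegative by~\eqref{eq:trace}. For $0<\alpha<\nu$, put $y=\alpha-\nu/2$. The lower right $2\times2$ block of $M_1$ has off-diagonal entry $d=\kappa\tau y/\sqrt2$, and its diagonal entries differ by $\Delta=\nu(\kappa^2+\nu^2/4+3y^2)$. These obey $4\kappa\nu|y|\le\Delta\le\nu(\kappa^2+\nu^2)$, and hence $4d^2\le\Delta^2/8$. Using the lower eigenvalue of this block, the integrand is at least
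\[
\sqrt{\frac{\Delta^2}4+d^2}-\frac\Delta2\ \ge\ \frac{d^2}{\sqrt{\Delta^2+4d^2}}\ \ge\ \frac{2\sqrt2}{3}\,\frac{d^2}{\nu(\kappa^2+\nu^2)}.
\]
As $\int_0^\nu\dd\alpha\,d^2=\kappa^2\tau^2\nu^3/24$ and $2\sqrt2/27>1/10$, we obtain the explicit estimate
\begin{equation}
\beta_*<32-\frac{9\nu^2}{\kappa^2+\nu^2}.
\end{equation}

Next, let $\kappa\to0$ with $\tau$ and $\upsilon$ fixed. For $\upsilon=0$, this is the limit of slow circular motion. The diagonal entries of $M_1$ are separated by at least $\nu^3/4$, so its eigenvalues differ from them by $\Oc(\kappa^2)$, uniformly on $[0,2\nu]$. For fixed $\alpha$ and small $\kappa$, one eigenvalue is negative if $0<\alpha<\nu$, and none if $\alpha>\nu$. Second order perturbation theory and dominated convergence in~\eqref{eq:gain} give
\begin{equation}
\beta_*\longrightarrow32-120\int_{-1/2}^{1/2}\frac{y^2\,\dd y}{\frac14+3y^2}=\frac{40\pi}{3\sqrt3}-8.
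\end{equation}

\subsection{Massless scalar field}

Take $\upsilon=0$ and let $\tau/\kappa\to0$, so that the worldline is a catenary close to uniform acceleration. From~\eqref{eq:Mscalar}, uniformly for $0\le y\le2$,
\[
\frac{M(\tau y)}{\kappa^2\tau}\longrightarrow0\oplus\begin{pmatrix}4y&-2\ii\\2\ii&y\end{pmatrix}\oplus y.
\]
The limit has a negative eigenvalue only for $y<1$, namely $\frac12(5y-\sqrt{9y^2+16})$. Its integral over $(0,1)$ is $-\frac43\ln2$. Since $90B^\FS=33\kappa^4+122\kappa^2\tau^2+30\tau^4$, we find
\begin{equation}
\beta_*\longrightarrow122-160\ln2.
\end{equation}
If the eigenvector is instead replaced by the fixed vector $(1,-\ii)/\sqrt2$, as in~\eqref{eq:rotating}, the eigenvalue is replaced by $\frac52y-2$. This changes sign at $y=4/5$ and leads to the coefficient $26$. These are the optimal angular velocity $4\tau/5$ and the optimal coefficient found in~\cite{FLF}.

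\subsection{Loxodromic worldlines}

If $\upsilon\ne0$, the causal hull of the worldline is a wedge. It is shown in~\cite{FLF} that the Fulling--Rindler vacuum of this wedge has constant energy density at least $-33N\kappa^4/(1440\pi^2)$ along the worldline. The question of whether this state has the lowest possible constant energy density is left open there. By Theorem~\ref{thm:stationary}(b), it does not whenever $\beta_*>0$. For electromagnetism, this includes all sufficiently small $\kappa$ at any fixed $\tau>0$ and $\upsilon\neq0$. For the scalar field, $B_*$ is continuous in the curvatures, so it includes small $\tau/\kappa$ with sufficiently small $\upsilon\ne0$.

\section{Conclusion}\label{sec:conclusion}

A worldline QEI rests on a division of test functions into two complex conjugate halves. Rotating the tetrad, as in~\cite{FLF}, explores a three-parameter family of such divisions. We have used two larger families, and each is large enough to reach a sharp constant. Changing the parameter of the worldline gives the closed form bound~\eqref{eq:main1} on every timelike curve, with optimal leading coefficient. Dividing according to the sign of the commutator gives~\eqref{eq:main2} on stationary worldlines, with optimal long-time limit.

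Some questions remain. The proof of Theorem~\ref{thm:general} uses $g\ge0$ through~\eqref{eq:Glaeser}, and we make no claim about the best leading constant when $g$ changes sign. We have not determined the exact infimum for each individual sampling function, nor whether the constants $88/135$ and $B_*$ can appear together in a single quadratic bound when $\tau>0$. Our states approach the long-time bound, but we have not shown that any state attains it in that case. Finally, the inequality~\eqref{eq:basic} does not rely on Minkowski spacetime, so it would be natural to study the adapted parametrisation in curved spacetimes and in other dimensions.

\appendix

\section{Proof of some lemmas}

\subsection{Short-distance expansions}\label{appx:expansion}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
The matrix $C\eta$ solves $\partial_s(C\eta)=K(\ab(s))\,C\eta$, and equals the identity at $s=s'$. Equation~\eqref{eq:Cexp} is its Magnus expansion about the midpoint. Since $[K(\ab),K(\bb)]=0\oplus(\ab\bb^T-\bb\ab^T)$, we have
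\begin{equation}\label{eq:Cblocks}
C=\begin{pmatrix}1+\frac12\kappa^2\epsilon^2&-\boldsymbol k^T\\[2pt] \boldsymbol k&-1-\frac12\ab\ab^T\epsilon^2+\frac1{12}(\ab\bb^T-\bb\ab^T)\epsilon^3\end{pmatrix}+\Oc(\epsilon^4),
\end{equation}
where $\boldsymbol k=\ab\epsilon+(\frac1{24}\cb+\frac16\kappa^2\ab)\epsilon^3$. The commutator term in~\eqref{eq:Cexp} affects the diagonal entries only at order $\epsilon^5$ or higher. To that accuracy, the diagonal entries of $C\eta$ are those of a pure boost with rapidity vector $\epsilon\ab+\epsilon^3\cb/24$. As they are even in $\epsilon$, it follows that
\begin{equation}\label{eq:C00}
\Tr C=-2+\Oc(\epsilon^6),\qquad C_{00}=1+\tfrac12\kappa^2\epsilon^2+\tfrac1{24}(\kappa^4+\ab\cdot\cb)\epsilon^4+\Oc(\epsilon^6).
\end{equation}

Next, $\sigma/\epsilon^2$ is the mean of $C_{00}(\bar s+t,\bar s+t')$ over $|t|,|t'|\le|\epsilon|/2$. The means of $(t-t')^2$, $(t-t')^4$ and $(t-t')^2(t+t')^2/4$ are $\epsilon^2/6$, $\epsilon^4/15$ and $\epsilon^4/360$. Using $\ab\cdot\cb=\frac12(\kappa^2)''-\|\bb\|^2$, we find
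\[
\frac\sigma{\epsilon^2}=1+\frac{\kappa^2}{12}\epsilon^2+\left(\frac{\kappa^4-\|\bb\|^2}{360}+\frac{(\kappa^2)''}{480}\right)\epsilon^4+\Oc(\epsilon^6),
\]
which gives~\eqref{eq:sigmaexp}.

To compute $Z$, take components in the tetrad at $\bar s$, and put $\boldsymbol u(t)=\ab t+\frac12\bb t^2+\frac16(\cb+\kappa^2\ab)t^3$. Up to $\Oc(t^4)$, the transport equations give
\[
e_0(\bar s+t)=\left(1+\tfrac12\kappa^2t^2+\tfrac12\,\ab\cdot\bb\,t^3,\ \boldsymbol u(t)\right),\qquad e_i^0(\bar s+t)=u_i(t),
\]
while $e_i^j(\bar s+t)=\delta_i^j+\Oc(t^2)$. With $h=\epsilon/2$, integration of $e_0$ gives $n=(1,\frac16\bb h^2)+\Oc(h^4)$. Hence, up to $\Oc(h^4)$,
\begin{align*}
n\cdot e_0(\bar s\pm h)&=1+\tfrac12\kappa^2h^2\pm\tfrac13\,\ab\cdot\bb\,h^3,\\
n\cdot e_i(\bar s\pm h)&=\pm a_ih+\tfrac13b_ih^2\pm\tfrac16(c_i+\kappa^2a_i)h^3.
\end{align*}
Substituting these and~\eqref{eq:Cblocks} into~\eqref{eq:CZ} gives $Z=1+\frac16\epsilon^2K(\bb)+\Oc(\epsilon^4)$, which is~\eqref{eq:Zexp}.

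The logarithm of $Z$ lies in the Lorentz algebra, and is therefore traceless. Thus
\[
\Tr Z=4+\tfrac1{36}\|\bb\|^2\epsilon^4+\Oc(\epsilon^6),\qquad \Tr(Z^2)=4+\tfrac19\|\bb\|^2\epsilon^4+\Oc(\epsilon^6).
\]
So $\Tr(2Z+C)$ and $\Tr\Lambda^2Z=\frac12((\Tr Z)^2-\Tr(Z^2))$ both equal $6(1+\|\bb\|^2\epsilon^4/108)+\Oc(\epsilon^6)$. Multiplying by~\eqref{eq:sigmaexp} and comparing~\eqref{eq:W} with~\eqref{eq:T} gives~\eqref{eq:ABgeneral}.
\end{proof}

\subsection{The commutator on a stationary worldline}\label{appx:M}

\begin{proof}[Proof of Lemma~\ref{lem:M}]
(a) A one-parameter group of Poincar\'e transformations translates the worldline and its Frenet--Serret tetrad, so $W$, $\sigma$, $C$ and $Z$ depend only on $\epsilon$. We have $\sigma'=2X\cdot e_0(s)=2X\cdot e_0(s')$ and $\sigma''=2C_{00}$. Therefore
\[
Z_{00}+C_{00}=\frac{\sigma'^2}{2\sigma},\qquad Z_{00}=-\frac\sigma2(\ln\sigma)''.
\]
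As $Z_{00}\ge1$, the positive function $\sigma'/\sigma$ is decreasing for $\epsilon>0$. Writing each Lorentz matrix as a boost times an orthogonal matrix shows that the operator norms obey $\|C\|\le2C_{00}$ and $\|Z\|=\|\Lambda^2Z\|\le2Z_{00}$. By~\eqref{eq:W}, $\|W\|$ is then at most a constant times $(\sigma'/\sigma)^2/\sigma$. This is $\Oc(\epsilon^{-2})$, because $\sigma\ge\epsilon^2$.

(b) Use the Fermi--Walker tetrad that coincides with the Frenet--Serret tetrad at $\bar s$, and put $H=\alpha+\vp^\FW\!\cdot\Jb$. Then
\[
\ee^{\ii\alpha\epsilon}W^\FS=\ee^{\ii\epsilon H/2}\,W^\FW\,\ee^{\ii\epsilon H/2}.
\]
Write $2\pi^2\epsilon^4W^\FW=w_0+w_1\epsilon+w_2\epsilon^2+w_3\epsilon^3+\Oc(\epsilon^4)$ and $\Sc Y=\frac12(HY+YH)$. By~\eqref{eq:P},
\begin{equation}\label{eq:Pw}
\pi P=\tfrac16\Sc^3w_0-\tfrac\ii2\Sc^2w_1-\Sc w_2+\ii w_3.
\end{equation}

For the scalar field, Lemma~\ref{lem:expansion} and~\eqref{eq:Cblocks} give $w_0=\diag(3,1,1,1)$ and
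\[
w_1=\begin{pmatrix}0&-\ab^T\\ \ab&0\end{pmatrix},\quad
w_2=\frac16\begin{pmatrix}0&2\bb^T\\ 2\bb&-\kappa^2-3\ab\ab^T\end{pmatrix},\quad
w_3=\frac1{24}\begin{pmatrix}0&-\cb^T\\ \cb&2(\ab\bb^T-\bb\ab^T)\end{pmatrix}.
\]
We use $(\vp^\FW\!\cdot\Jb)\ab=\ii\bb$ and $(\vp^\FW\!\cdot\Jb)\bb=\ii\cb$. The upper left entry of~\eqref{eq:Pw} is $\alpha^3/2$. On the lower left block, $\Sc$ acts as $\alpha+\frac12\vp^\FW\!\cdot\Jb$, so this block is
\[
-\tfrac\ii2\left(\alpha^2\ab+\ii\alpha\bb-\tfrac14\cb\right)-\tfrac13\left(\alpha\bb+\tfrac\ii2\cb\right)+\tfrac\ii{24}\cb=\tfrac16\left(\alpha\bb-3\ii\alpha^2\ab\right).
\]
Since $\Sc(\ab\ab^T)=\alpha\ab\ab^T+\frac\ii2(\bb\ab^T-\ab\bb^T)$, the spatial block is
\[
\tfrac16\left(p(H)+3\alpha\ab\ab^T+\ii(\bb\ab^T-\ab\bb^T)\right).
\]
Together these give~\eqref{eq:Mscalar}.

For electromagnetism, the boost generator $K(\bb)$ acts as $\bb\cdot\Jb$ on one of the combinations $\boldsymbol E\pm\ii\boldsymbol B$, and as $-\bb\cdot\Jb$ on the other. On these two subspaces, $w_0=2$, $w_1=w_3=0$ and $w_2=\frac13(\pm\bb\cdot\Jb-\kappa^2)$. Hence $3\pi P=p(H)\mp\Sc(\bb\cdot\Jb)$. The vector $\bb$ has length $\kappa\tau$ and is orthogonal to $\vp^\FW$. In each subspace we may therefore choose axes so that $\vp^\FW\!\cdot\Jb=\nu J_z$ and $\mp\bb\cdot\Jb=\kappa\tau J_x$. The standard spin-one matrices then give~\eqref{eq:Mem}.

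(c) Let $\alpha>2\nu$. Completing the square in~\eqref{eq:Mscalar} gives $M\ge0\oplus(p(H)-\bb\bb^T/(3\alpha))$. This is nonnegative, because $p(H)\ge\kappa^2(\alpha-\nu)$ and $\|\bb\|\le\kappa\nu$. The matrix~\eqref{eq:Mem} is diagonally dominant, because $\tau\le\nu$ and $p(y)\ge2\kappa y^2$ for $y\ge0$.
\end{proof}

\section{Construction of the states}\label{appx:states}

We prove Proposition~\ref{prop:states}. The idea is to attenuate the field modes seen on the worldline, and then to restore the commutation relations by adding as little noise as possible.

Throughout, $\Phi$ includes the weight $w$, and inner products are those of $L^2(\RR,\dd x)$. We write $\Phi(f)=\sum_j\int\dd x\,f_j\Phi_j$ for $f\in C_0^\infty$. Since $\gamma$ is timelike, integration by parts shows that $\int\dd x\,f(x)\ee^{\ii\xi\cdot\gamma}$ decays rapidly for large null momenta $\xi$. So $\Phi(f)$ is an ordinary smeared field on Fock space, and its vacuum two-point function and commutator with the field at a spacetime point are smooth in that point. The commutator $P$ is a formally self-adjoint differential operator, with $\overline P=-P$ and $[\Phi(f)^*,\Phi(f')]=\langle f,Pf'\rangle$.

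\paragraph{A family of Hadamard states}
Let $R$ and $S$ be self-adjoint operators with smooth compactly supported matrix kernels, such that
\begin{equation}\label{eq:RS}
\overline R=-R,\qquad S\ge0,\qquad S-\overline S=2R-RPR.
\end{equation}
Let $\Psi$ denote $\phi$ or $F_{\mu\nu}$. For a spacetime test function $k$, put $u_k(x)=[\Phi(x),\Psi(k)]$, which is smooth and obeys $u_{\bar k}=-\overline{u_k}$. The field
\[
\widetilde\Psi(k)=\Psi(k)-\Phi(Ru_k)
\]
is hermitian. It satisfies the field equations, because $\Psi(k)=0$ implies $u_k=0$. Its commutator is
\[
[\widetilde\Psi(k)^*,\widetilde\Psi(k')]=[\Psi(k)^*,\Psi(k')]-\langle u_k,(2R-RPR)u_{k'}\rangle.
\]
By~\eqref{eq:RS}, the bidistribution
\begin{equation}\label{eq:G}
G(\bar k,k')=\langle\widetilde\Psi(k)^*\widetilde\Psi(k')\rangle_{\textnormal{vac}}+\langle u_k,Su_{k'}\rangle
\end{equation}
is a positive bisolution whose antisymmetric part is the correct commutator. It is therefore the two-point function of a quasifree state $\omega$ on Minkowski spacetime.

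The difference between $G$ and the vacuum two-point function is a sum of four terms. Each consists of one of the smooth compactly supported kernels $R$, $RWR$ or $S$, joined to each of the two spacetime points by a vacuum two-point function or a commutator. The same integration by parts as above shows that each term is smooth, so $\omega$ is Hadamard. Restricting~\eqref{eq:G} to the worldline replaces $\Psi(k)$ by $\Phi(f)$ and $u_k$ by $Pf$. Thus
\begin{equation}\label{eq:Womega}
W^\omega=(1-PR)W(1-RP)+PSP.
\end{equation}

\paragraph{Making the energy density constant}
Let $R_0$ be a self-adjoint convolution operator with $\overline{R_0}=-R_0$, whose kernel $r$ is smooth and supported in $[-d,d]$. Put $D=2R_0-R_0PR_0$, and let $S_0$ be the convolution operator with multiplier $\widehat D(\alpha)_+$. This multiplier decays rapidly, so $S_0$ has a smooth kernel. Also $S_0\ge0$, and $S_0-\overline{S_0}=D$ because $\overline D=-D$.

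Given $L$, choose a real $\zeta\in C_0^\infty(\RR)$ that equals $1$ on $[-L-d-2,L+d+2]$, and set $R=\zeta R_0\zeta$. Then
\[
2R-RPR=\zeta D\zeta+D_1,\qquad D_1=\zeta R_0(P-\zeta P\zeta)R_0\zeta.
\]
The kernel $D_1$ is smooth, compactly supported, imaginary and antisymmetric. Because $P$ is local, it vanishes if either argument lies in $[-L-1,L+1]$. Choose a real $\theta\in C_0^\infty(\RR)$ that vanishes on $[-L,L]$ and satisfies $\theta D_1\theta=D_1$. Expanding in a real vector-valued trigonometric basis $t_j$ on a large interval gives
\[
D_1=\sum_{j<l}\ii d_{jl}\left(\theta t_j\otimes\theta t_l-\theta t_l\otimes\theta t_j\right),
\]
with real, rapidly decreasing coefficients $d_{jl}$. Put
\[
S_1=\frac12\sum_{j<l}|d_{jl}|\,y_{jl}\otimes\overline{y_{jl}},\qquad y_{jl}=\theta\left(t_j-\ii\sgn(d_{jl})t_l\right).
\]
This kernel is smooth, compactly supported and positive, and $S_1-\overline{S_1}=D_1$. Hence $R$ and $S=\zeta S_0\zeta+S_1$ satisfy~\eqref{eq:RS}.

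For test functions supported in $(-L,L)$, we may replace $R$ and $S$ by $R_0$ and $S_0$ in~\eqref{eq:Womega}. So for $|x|<L$, the quantity $w^2\langle\rho\rangle_\omega$ takes the constant value
\begin{equation}\label{eq:rhor}
\rho[r]=\frac1{4\pi}\int\dd\alpha\,\Tr\left((1-P\widehat r\,)\widehat W(1-\widehat rP)-\widehat W+P\,(2\widehat r-\widehat rP\widehat r\,)_+P\right),
\end{equation}
which is independent of $L$.

\paragraph{Approaching $\rho_*$}
The functional~\eqref{eq:rhor} is continuous in the Schwartz topology, because $P$ and $\widehat W$ are polynomially bounded and $X\mapsto X_+$ is Lipschitz. Multiplication by real even cutoffs approximates any self-adjoint imaginary Schwartz kernel by compactly supported ones of the same kind. It is therefore enough to approach $\rho_*$ with Schwartz kernels.

The polynomial $\det P$ has finitely many real zeros. Let $\chi\in C_0^\infty(\RR)$ be even, with $0\le\chi\le1$, and supported away from them. Then $\widehat r=\chi P^{-1}$ defines a self-adjoint imaginary Schwartz kernel, for which
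\[
\rho[r]=\frac1{4\pi}\int\dd\alpha\,(2\chi-\chi^2)\Tr\left(P_+-\widehat W\right).
\]
As $\chi\to1$ almost everywhere, this tends to $\rho_*$ by dominated convergence. This proves part (a).

For part (b), fix a compactly supported $r$ with $|\rho[r]-\rho_*|<\delta$. Let $k$ and $k'$ be supported in the open double cone with tips $\gamma(\pm L_0)$. The commutators of both fields vanish at timelike separation, so $u_k$ and $u_{k'}$ are supported in $[-L_0,L_0]$. For $L>L_0$, we may therefore replace $R$ and $S$ by $R_0$ and $S_0$ in~\eqref{eq:G}, and $G(\bar k,k')$ is independent of $L$. These double cones exhaust the causal hull of $\gamma$. The states thus converge, as $L\to\infty$, to a quasifree Hadamard state on the hull whose energy density is $\rho[r]$ along the entire worldline. \qed

\end{document}
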